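\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{conj}[defin]{Conjecture}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\D{\nabla}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\w{W^{1,2}_0(\Omega)}
\def\dis{\displaystyle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal regularity for strongly singular equations]{Optimal regularity for elliptic equations with a strongly singular quadratic gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Calder\'on--Zygmund estimate $\|D^2v\|_{L^m}\le C\|f\|_{L^m}$, $1<m<\infty$, holds for positive solutions of
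$$
-\Delta v+B\,\frac{|\D v|^2}{v^\rho}=f\ge0\ \text{ in }\Omega\subset\R^N,\qquad v=0\ \text{ on }\partial\Omega,
$$
in a domain satisfying the capacity density condition. For $\rho=1$ and $B\ge1$ it holds if and only if $m(2B-N+1)>(N-1)(B-1)$. For $1<\rho<2$ and uniformly bounded solutions it holds if and only if $m>(N-1)/2$. In the borderline case $B=\rho=1$ it thus fails for every $m$ when $N\ge3$, but for $N=3$ and bounded data we prove a Lipschitz estimate, which is optimal. As a consequence, if $-\Delta u_\gamma=f/u_\gamma^\gamma$ with $f\geq 0$ bounded, the limit of $u_\gamma^{\gamma+1}/(\gamma+1)$ as $\gamma\to\infty$ is of class $C^1$ in the plane, is Lipschitz but not always differentiable in dimension three, and can be discontinuous in every higher dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

A large literature is devoted to positive solutions of the singular quasilinear problem
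\begin{equation}\label{pb}
\begin{cases}
\dis -\Delta v+B\,\frac{|\D v|^2}{v^\rho}=f&\text{in }\Omega,\\
v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a bounded domain of $\R^N$, $N\ge2$, the numbers $B$ and $\rho$ are positive, and $f\ge0$. If $\rho<1$, or if $\rho=1$ and $B<1$, every nontrivial datum with enough summability produces a positive solution \cite{B,MA}. If $\rho>2$, finite energy solutions fail to exist \cite{ACLMOP}. We are concerned with the intermediate range
\begin{equation}\label{range}
\rho=1\ \text{ and }\ B\ge1,\qquad\text{or}\qquad 1<\rho<2\ \text{ and }\ B>0,
\end{equation}
which we call {\sl strongly singular}. In this range existence is proved in \cite{ACLMOP} for {\sl strictly positive} data, that is, for data bounded away from zero on compact subsets of $\Omega$. Uniqueness for \eqref{pb} is discussed in \cite{AS}.

The first point of the range \eqref{range} is tied to the semilinear problem
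\begin{equation}\label{semi}
-\Delta u_\gamma=\frac{f}{u_\gamma^\gamma}\ \text{ in }\Omega,\qquad u_\gamma=0\ \text{ on }\partial\Omega,
\end{equation}
for which we refer to \cite{CRT,LM,BO} and to the survey \cite{OP}. Indeed $v_\gamma=u_\gamma^{\gamma+1}/(\gamma+1)$ solves \eqref{pb} with $\rho=1$ and $B=\gamma/(\gamma+1)$. Durastanti \cite{D} proved that, for bounded and strictly positive $f$, letting $\gamma\to\infty$ gives a solution of
\begin{equation}\label{border}
-\Delta v+\frac{|\D v|^2}{v}=f\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.
\end{equation}
The same paper computes the limit when $N=1$ and $f$ is the characteristic function of an inner interval. It is a $C^{1,1}$ function which vanishes where $f$ does, and a zero set of this kind is conjectured there to appear in every dimension. For data which are only nonnegative, \eqref{border} is thus a free boundary problem.

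Much less is known about regularity in the range \eqref{range}. A change of unknown turns \eqref{pb} into a boundary blow-up problem. When $f$ lies between two positive constants, the Keller--Osserman theory (see \cite{BaM}) then bounds $v$ from both sides, and gradient estimates follow by scaling. These estimates degenerate with the lower bound of $f$. To our knowledge, the only bound for the singular term which does not degenerate is the elementary one in $L^1(\Omega)$. The natural question is whether both terms on the left of \eqref{pb} are as summable as the datum:
\begin{equation}\label{MR}
\|D^2v\|_{L^m(\Omega)}+\Big\|\frac{|\D v|^2}{v^\rho}\Big\|_{L^m(\Omega)}\le C\,\|f\|_{L^m(\Omega)},\qquad 1<m<\infty.
\end{equation}
For gradient terms without singularity this is the maximal regularity problem of P.-L.~Lions. It was solved by Cirant and Goffi \cite{CG} in the periodic setting, for $m>2$ and data of any sign, and in the quadratic case their threshold is $m>N/2$; see also \cite{CV,K}. Weighted gradient inequalities designed for singular equations can be found in \cite{KC}.

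In this paper we decide the validity of \eqref{MR} in the whole range \eqref{range}, in every dimension and for every $m$. It holds if and only if
$$
m\,(2B-N+1)>(N-1)(B-1)\quad\text{if }\rho=1,\qquad\quad m>\frac{N-1}{2}\quad\text{if }\rho>1,
$$
where for $\rho>1$ the constant may depend on an upper bound for $v$. The estimate follows from a pointwise bound of the singular term by a maximal function of $f$. It is valid in all Lipschitz domains and in all simply connected planar domains, although for the Poisson equation second order estimates fail already in $C^1$ domains \cite{JK}.

In dimension three the criterion singles out equation \eqref{border}. There \eqref{MR} fails for all $m$ if $B=\rho=1$, and holds for all $m$ for every other pair in \eqref{range}. For this exceptional equation we prove that bounded data still give a Lipschitz estimate. The obstruction to anything better is the cone
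$$
|x|-x_3,
$$
which solves the homogeneous equation in $\R^3$ away from a half-line. We then obtain the regularity of the limit studied in \cite{D} for every bounded $f\ge0$. It is of class $C^1$ if $N=2$, it is Lipschitz and in general no better if $N=3$, and it may be discontinuous if $N\ge4$.

Let us explain why $N-1$ appears in place of $N$. Since $f\ge0$, a solution cannot be small at an isolated spot: if it is small at one point, it is small somewhere on every surrounding sphere. On each sphere we place a unit mass where $v$ is small, and we use the potential of the resulting one-dimensional measure as a barrier. Conversely, we show that a thin tube reaching $\partial\Omega$ can imitate a singularity along a line.

Several ingredients are classical. Superlevel sets of subharmonic functions are thickened as in Domar \cite{Do}, by means of Borel's growth lemma. The exponent $(N-1)/(N-3)$ which we meet is the one that governs the removability of curves for $\Delta w=w^q$ \cite{BP}. A gain of one dimension through a choice of spheres occurs, in a different problem, in \cite{BS}. In dimension three we adapt the exponential estimates of \cite{BM,BLOP}, whose sharp constant is exactly what produces the Lipschitz exponent.

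The paper is organized as follows. Section \ref{s2} contains the assumptions and the statements. In Section \ref{s3} we bound solutions from above, and in Section \ref{s4} we prove two inequalities of Harnack type which bound them from below. The regularity theorems are deduced in Section \ref{s5}, and the counterexamples to \eqref{MR} are built in Section \ref{s6}. Section \ref{s7} deals with the limit $\gamma\to\infty$, and Section \ref{s8} with open problems.

\subsection*{Notations}
We write $D_r(x)$ for the open ball of center $x$ and radius $r$, $D_r=D_r(0)$, and $d(x)=\dist(x,\partial\Omega)$. The open $\delta$-neighborhood of a set $K$ is $K_\delta$. Data and solutions are extended by zero outside $\Omega$. For $F\ge0$ and $s\ge1$ we set
$$
\M_sF(x)=\sup_{r>0}\Big(\fint_{D_r(x)}F^s\Big)^{1/s},\qquad \M=\M_1,
$$
and $s'=s/(s-1)$. The Green operator of $-\Delta$ in a domain $D$ is $G_D$. Subharmonic functions are identified with their upper semicontinuous representatives, and ``q.e.'' means outside a set of zero capacity. The letters $c,C$ denote positive constants which may vary, and $a\simeq b$ means $ca\le b\le Ca$.

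We use Kato's inequality in the following form (see \cite[Chapter 6]{P}): if $Y,F\in L^1_{\rm loc}$ and $\Delta Y\ge F$ in the sense of distributions, then $\Delta Y^+\ge F\chi_{\{Y>0\}}$.

\section{Main assumptions and statement of the results}\label{s2}

Throughout, \eqref{range} holds and $\Omega$ is a bounded domain satisfying the {\sl capacity density condition}: for all $\xi\in\partial\Omega$ and $0<r<\operatorname{diam}\Omega$,
$$
\operatorname{cap}\big(\overline{D_r(\xi)}\setminus\Omega,D_{2r}(\xi)\big)\ge c\,\operatorname{cap}\big(\overline{D_r(\xi)},D_{2r}(\xi)\big).
$$
Lipschitz domains and simply connected planar domains have this property. We only need two consequences of Maz'ya's boundary estimate (see \cite{A} and \cite[Chapter 6]{HKM}). First, there is $\alpha\in(0,1/2]$ such that
\begin{equation}\label{cdc}
\sup_{D_r(\xi)}h\le C\Big(\frac rR\Big)^{\alpha}\sup_{D_R(\xi)}h\qquad(\xi\in\partial\Omega,\ 0<r\le R)
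\end{equation}
for every subharmonic $h\ge0$ in $D_R(\xi)$ which vanishes q.e.\ outside $\Omega$. Second, the function $G_\Omega1$ is bounded by a constant times a positive power of $d$.

We set
$$
g(t)=B\,t^{-\rho},\qquad E=g(v)|\D v|^2\,\chi_\Omega .
$$

\begin{defin}\label{def}
Let $f\ge0$ belong to $L^m(\Omega)$ for some $m>1$. A function $v\ge0$ is a solution of \eqref{pb} if
\begin{itemize}
\item[i)] $\sqrt v\in\w$ and $E\in L^1(\Omega)$;
\item[ii)] for every $\omega\subset\subset\Omega$ there is $c_\omega>0$ with $v\ge c_\omega$ a.e.\ in $\omega$;
\item[iii)] $-\Delta v+E=f$ in the sense of distributions in $\Omega$.
\end{itemize}
If $\rho>1$ we fix $L>0$ and require in addition that $v\le L$.
\end{defin}

\begin{remark}
The constants $c_\omega$ never enter our estimates. Still, {\rm ii)} cannot be weakened to $v>0$ a.e. If $N=2$, $0\in\Omega$ and $v$ is a smooth positive solution of \eqref{border}, then for $a>0$ the function $|x|^av$ solves \eqref{border} with datum $|x|^af$, and its singular term behaves like $|x|^{a-2}$. As for the bound $v\le L$, it holds with $L=C\|f\|_{L^m(\Omega)}$ when $m>N/2$, because $-\Delta v\le f$.
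\end{remark}

The critical exponent is
\begin{equation}\label{mstar}
m_*=\begin{cases}
\dis\frac{(N-1)(B-1)}{2B-N+1}&\text{if $\rho=1$ and $2B>N-1$},\\[2mm]
+\infty&\text{if $\rho=1$ and $2B\le N-1$},\\[1mm]
\dis\frac{N-1}{2}&\text{if $\rho>1$}.
\end{cases}
\end{equation}

\begin{theorem}\label{main1}
Let $\max\{1,m_*\}<s<\infty$. Every solution of \eqref{pb} satisfies
\begin{equation}\label{point}
\frac{|\D v|^2}{v^\rho}\le C\,\M_sf\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $C$ depends only on $N,B,\rho,s$, on the constants in \eqref{cdc} and, if $\rho>1$, on $L$. If $f\in L^m(\Omega)$ with $\max\{1,m_*\}<m<\infty$, then $v\in W^{2,m}(\R^N)$ and \eqref{MR} holds.
\end{theorem}

\begin{theorem}\label{main2}
Let $1<m<\infty$ and $m\le m_*$. There is a sequence of solutions $v_n$ of \eqref{pb}, whose data $f_n$ are smooth, positive and bounded in $\Omega$, such that $\{f_n\}$ is bounded in $L^m(\Omega)$ while the norms of $|\D v_n|^2/v_n^\rho$ and of $\Delta v_n$ in $L^m(\omega)$ tend to infinity, for a fixed $\omega\subset\subset\Omega$. In particular \eqref{MR} fails.
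\end{theorem}

For equation \eqref{border} we have $m_*=0$ if $N=2$ and $m_*=+\infty$ if $N\ge3$. In dimension three the following estimate survives.

\begin{theorem}\label{main3}
Let $N=3$ and $f\in L^\infty(\Omega)$. Every solution of \eqref{border} satisfies
$$
|\D v(x)|\le C\,\|f\|_{L^\infty(\Omega)}\,d(x)\qquad\text{in }\Omega,
$$
where $C$ depends only on the constants in \eqref{cdc}.
\end{theorem}

Our last result concerns the limit of \eqref{semi}. It also shows that Theorem \ref{main3} is optimal, both in the regularity and in the dimension.

\begin{theorem}\label{main4}
Let $f\in L^\infty(\Omega)$, $f\ge0$, $f\not\equiv0$, and let $u_\gamma$ solve \eqref{semi}. As $\gamma\to\infty$, the functions $v_\gamma=u_\gamma^{\gamma+1}/(\gamma+1)$ decrease to a function $v_\infty$ with the following properties.
\begin{itemize}
\item[i)] If $N=2$, then $\sqrt{v_\infty}$ is Lipschitz continuous and $v_\infty\in W^{2,m}(\R^2)$ for every $m<\infty$.
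\item[ii)] If $N=3$, then $v_\infty$ is Lipschitz continuous. There is an open set $\omega\subset\Omega$ such that, for $f=\chi_\omega$, $v_\infty$ is not differentiable at some point of $\Omega$.
\item[iii)] If $N\ge4$, there is an open set $\omega\subset\Omega$ such that, for $f=\chi_\omega$, $v_\infty$ has no representative which is continuous in $\Omega$.
\end{itemize}
In particular, $v_\gamma$ converges uniformly for every such $f$ if and only if $N\le3$.
\end{theorem}

\section{Estimates from above}\label{s3}

We first justify the computations which we shall make on solutions.

\begin{lemma}\label{chain}
{\rm i)} Suppose that $v\ge0$, $\sqrt v\in W^{1,2}_{\rm loc}$ and $\Delta v\in L^1_{\rm loc}$ in an open set. If $\Theta\in C^2([0,\infty))$ and $\Theta'(t)$, $t\,\Theta''(t)$ are bounded, then $\Delta\Theta(v)=\Theta'(v)\Delta v+\Theta''(v)|\D v|^2$ in that set.

{\rm ii)} Every solution of \eqref{pb} satisfies $-\Delta v=f-E$ in the whole of $\R^N$.

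{\rm iii)} Let $f\geq0$ be bounded and let $v\in C^1(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, with $v\le L$ if $\rho>1$. If $-\Delta v+E=f$ in $\Omega$, then $v$ is a solution.
\end{lemma}

\begin{proof}
i) Let $F=4|\D\sqrt v|^2$, and denote mollification by a subscript $\eps$. The Cauchy--Schwarz inequality gives $|\D v_\eps|^2\le v_\eps F_\eps$, hence $|\Theta''(v_\eps)||\D v_\eps|^2\le CF_\eps$. Since $F_\eps\to F$ in $L^1_{\rm loc}$, we can pass to the limit in the formula for $\Delta\Theta(v_\eps)$.

ii) Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\Theta_k(t)=\int_0^t\eta(\tau/k)\,d\tau$. Then $\Theta_k(v)\in\w$. By i), its Laplacian in $\Omega$ is a function $F_k\in L^1(\Omega)$, and $F_k\to E-f$ in $L^1(\Omega)$ as $k\to\infty$. Given $\vp\in C_c^\infty(\R^N)$, we test the equation $\Delta\Theta_k(v)=F_k$ with $\vp\,(1-\eta(v/\eps))\in\w\cap L^\infty(\Omega)$. The term containing $\eta'(v/\eps)$ is bounded by $C\int_{\{\eps<v<2\eps\}}|\D v|^2/v$, which tends to zero with $\eps$. Thus $\Delta\Theta_k(v)=F_k\chi_\Omega$ in $\R^N$, and we let $k\to\infty$.

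iii) The test function $\min\{1,(v/\eps-1)^+\}$ has compact support and gives $\int_{\{v>2\eps\}}E\le\int_\Omega f$. Hence $E\in L^1(\Omega)$. As $g(v)\ge c/v$, the functions $(\sqrt v-\eps)^+$ are bounded in $\w$, so that $\sqrt v\in\w$.
\end{proof}

Let $\psi$ be a decreasing solution of $\psi''=-g\psi'$. Since $v$ is locally bounded away from zero, Lemma \ref{chain} shows that $w=\psi(v)$ satisfies
\begin{equation}\label{eqw}
\Delta w=f\,\beta(w)\quad\text{in }\Omega,\qquad\text{where }\beta=-\psi'\circ\psi^{-1}.
\end{equation}
The function $\beta$ is positive and increasing, and $w$ is subharmonic. We distinguish three cases.
\begin{itemize}
\item[(a)] If $B=\rho=1$, we take $\psi(t)=-\log t$, so that $\beta(w)=e^w$.
\item[(b)] If $\rho=1$ and $B>1$, we take $\psi(t)=t^{1-B}$, so that $\beta(w)=(B-1)w^q$ with $q=B/(B-1)$.
\item[(c)] If $\rho>1$, we take $\psi(t)=1+\int_t^L\exp\big(\int_\tau^Lg\big)\,d\tau$ for $0<t\le L$. By l'H\^opital's rule $-\psi'\simeq g\psi$ and $\log(e\psi(t))\simeq t^{1-\rho}$. Hence $w\geq1$ and $\beta(w)\simeq w\log^p(ew)$, with $p=\rho/(\rho-1)>2$.
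\end{itemize}
In cases (b) and (c) we have
\begin{equation}\label{betag}
\beta(w)\simeq g(v)\,w .
\end{equation}

\begin{prop}\label{above}
Every solution of \eqref{pb} satisfies
\begin{equation}\label{up1}
v(x)\le C\,d(x)^2\,\M f(x)\qquad\text{for a.e.\ }x\in\Omega.
\end{equation}
If $N=2$ and $B=\rho=1$, then $v$ is continuous in $\Omega$ and
\begin{equation}\label{up2}
v(x)\le C\Big(\min_{\overline{D_r(x)}}v+r^2\M f(x)\Big)\qquad\text{for }x\in\Omega,\ 0<r<d(x).
\end{equation}
\end{prop}

\begin{proof}
{\sl Step 1.} We may assume that
\begin{equation}\label{subsol}
-\Delta v+\frac{|\D v|^2}{v}\le f\qquad\text{a.e.\ in }\Omega.
\end{equation}
This is clear if $\rho=1$. If $\rho>1$, the function $\tilde v=e^{\mu v}-1$ satisfies
$$
-\Delta\tilde v+\frac{|\D\tilde v|^2}{\tilde v}=\mu e^{\mu v}\Big[f-\Big(g(v)-\frac{\mu}{e^{\mu v}-1}\Big)|\D v|^2\Big].
$$
The quotient $\mu/(e^{\mu t}-1)$ is at most $1/t$, and it tends to zero as $\mu\to\infty$, uniformly for $t$ away from zero. So it is at most $g(t)$ on $(0,L]$ for a large $\mu$, and we replace $v$ and $f$ by $\tilde v$ and $\mu e^{\mu L}f$. Besides \eqref{subsol}, the proof of \eqref{up1} uses only that $\sqrt v\in\w$ and $\Delta v\in L^1(\R^N)$, and these properties are preserved.

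{\sl Step 2.} Let $\theta=\alpha/3$ and $t\ge0$. Let $D$ be any ball of $\R^N$ and $P=G_Df$. We claim that
$$
h=\big(v^\theta-(P+t)^\theta\big)^+
$$
is subharmonic in $D$. By approximation we may take $t>0$. Let $\Theta\in C^2([0,\infty))$ be nondecreasing, with $\Theta(\tau)=\tau^\theta$ for $\tau\ge t$, and set $Y=\Theta(v)-(P+t)^\theta$. Then $h=Y^+$, and by concavity
$$
\Delta Y\ge\Delta\Theta(v)+\theta(P+t)^{\theta-1}f .
$$
The right-hand side is integrable by Lemma \ref{chain}. It is nonnegative on $\{Y>0\}=\{v>P+t\}$, because there \eqref{subsol} gives $\Delta\Theta(v)\ge-\theta v^{\theta-1}f$. Kato's inequality proves the claim. We also note that
\begin{equation}\label{split}
h\le(v^\theta-t^\theta)^+\le h+P^\theta .
\end{equation}

{\sl Step 3.} Let $x$ be a Lebesgue point of $v$, and let $\delta>0$. Assume that, for $\delta\le r_1\le R$, every subharmonic $h$ in $D_R(x)$ with $0\le h\le(v^\theta-t^\theta)^+$ a.e.\ satisfies
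\begin{equation}\label{decay}
\sup_{D_{r_1}(x)}h\le C\Big(\frac{r_1}{R}\Big)^\alpha\sup_{D_R(x)}h .
\end{equation}
We show that then
\begin{equation}\label{up3}
v(x)^\theta\le t^\theta+C\big(\delta^2\M f(x)\big)^\theta .
\end{equation}
Set $\Phi(R)=\fint_{D_R(x)}(v^\theta-t^\theta)^+$ and apply Step 2 in $D=D_R(x)$. We have $\sup_{D_{R/2}(x)}h\le2^N\Phi(R)$, and both $\fint_DP$ and $P(x)$ are at most $CR^2\M f(x)$. By \eqref{split} and \eqref{decay},
$$
\Phi(\lambda R)\le C\lambda^\alpha\Phi(R)+C\lambda^{-N}\big(R^2\M f(x)\big)^\theta\qquad\text{if }\lambda\le\tfrac12,\ \lambda R\ge\delta .
$$
Since $2\theta<\alpha$, we can fix $\lambda$ with $C\lambda^\alpha\le\frac12\lambda^{2\theta}$. The quantity $S=\sup_{R\ge\delta}R^{-2\theta}\Phi(R)$ is finite because $v\in L^1(\R^N)$, and it satisfies $S\le S/2+C(\M f(x))^\theta$. Hence $\Phi(\delta)\le C(\delta^2\M f(x))^\theta$. Finally, we take $D=D_\delta(x)$ and average \eqref{split} on balls shrinking to $x$. This gives $v(x)^\theta-t^\theta\le\Phi(\delta)+P(x)^\theta$, and \eqref{up3} follows.

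{\sl Step 4.} Since $\sqrt v\in\w$, we have $\fint_{D_\eps(y)}v\to0$ as $\eps\to0$ for q.e.\ $y\notin\Omega$. So a subharmonic $h$ with $0\le h\le v^\theta$ vanishes q.e.\ outside $\Omega$. Applying \eqref{cdc} at a boundary point nearest to $x$, we get \eqref{decay} for $d(x)\le r_1\le R$. The choice $t=0$, $\delta=d(x)$ in \eqref{up3} proves \eqref{up1}.

Let now $N=2$ and $B=\rho=1$. Then $-\log v$ is subharmonic, and it is continuous since its Laplacian is in $L^m_{\rm loc}(\Omega)$. Let $t=\min_{\overline{D_r(x)}}v$. By the maximum principle, the relatively closed set $\{v\le t\}$ meets every circle $\partial D_\sigma(x)$ with $r\le\sigma<d(x)$. The functions $h$ of Step 3 vanish on this set. By Beurling's projection theorem \cite[Chapter III]{GM}, for $r\le r_1\le R\le d(x)$ the harmonic measure of $\partial D_R(x)$ in $D_R(x)\setminus\{v\le t\}$ is at most $C(r_1/R)^{1/2}$ at points of $D_{r_1}(x)$. Thus \eqref{decay} holds in this range of radii, and, by the previous paragraph, whenever $r\le r_1\le R$. Now \eqref{up3} with $\delta=r$ gives \eqref{up2}.
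\end{proof}

\section{Estimates from below}\label{s4}

To bound $v$ from below near a point is to bound the subharmonic function $w=\psi(v)$ from above. The Keller--Osserman estimate is not available, since we have no lower bound for $f$. The two theorems of this section use only an upper bound for $\Delta w$.

\begin{theorem}\label{harnack}
Let $N\ge3$, and let $q,s>1$ satisfy
\begin{equation}\label{qs}
q\,s'\,(N-3)<N-1 .
\end{equation}
There are $\eps_0,C>0$, depending only on $N,q,s$, with the following property. If $W\ge0$ is bounded, $V\geq0$, and
$$
0\le\Delta W\le VW^q\ \text{ in }D_4,\qquad W(0)\le2,\qquad\M_sV(0)\le\eps_0,
$$
then $W\le C$ in $D_{1/2}$.
\end{theorem}

\begin{proof}
The means $I(\sigma)=\fint_{\partial D_\sigma}W$ are nondecreasing. We shall prove, without using the assumptions on $W(0)$ and $\M_sV(0)$, that
\begin{equation}\label{claim}
I(1)\ge1\qquad\Longrightarrow\qquad W(0)\ge c_1-C_1\M_sV(0).
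\end{equation}
The theorem follows from this. Indeed, let $\Lambda=8/c_1$ and choose $\eps_0$ so that $C_1\Lambda^{q-1}\eps_0\le c_1/2$. If $I(1)\ge\Lambda$, then \eqref{claim} applied to $W/\Lambda$ gives $W(0)\ge4$, which is false. So $I(1)<\Lambda$, and Poisson's formula bounds $W$ in $D_{1/2}$.

{\sl Step 1: choice of the spheres.} Assume $I(1)\ge1$ and $\M_sV(0)<\infty$. For $\sigma\in[1,2]$ let $\ell(\sigma)=\eta\,I(\sigma)^{-1/(N-1)}$, where $\eta\sum_{j\ge0}2^{-j/(N-1)}=1/2$, and set
$$
\G=\{\sigma\in[1,2]:\ I(\sigma+\ell(\sigma))\le2I(\sigma)\}.
$$
Let $J_j=\{\sigma\in[1,2]:2^j\le I(\sigma)<2^{j+1}\}$. If $\sigma\in J_j\setminus\G$, then $I(\sigma+\ell(\sigma))>2^{j+1}$, so $J_j$ lies to the left of $\sigma+\ell(\sigma)$. Hence $|J_j\setminus\G|\le\eta2^{-j/(N-1)}$, and $|\G|\ge1/2$. If $|y|=\sigma\in\G$, Poisson's formula in $D_{\sigma+\ell(\sigma)}$ gives
\begin{equation}\label{poisson}
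W(y)\le C\ell(\sigma)^{1-N}I(\sigma+\ell(\sigma))\le CI(\sigma)^2 .
\end{equation}

{\sl Step 2: the potential.} Define
$$
\vp(y)=\frac{W(y)}{I(|y|)}\qquad\text{if }|y|\in\G\text{ and }W(y)\ge\tfrac12I(|y|),
$$
and $\vp=0$ elsewhere. Let $P=G_{D_3}\vp$. For $\sigma\in\G$, the mean of $\vp$ on $\partial D_\sigma$ lies between $1/2$ and $1$. Therefore
\begin{equation}\label{P1}
P(0)\ge c,\qquad P\le C\ \text{ in }D_{1/2},
\end{equation}
and the measure $\nu=\vp\,dy$ has bounded mass and satisfies $\nu(D_t(y))\le Ct$ for all $y$ and $t$. With $\kappa=qs'$, Fubini's theorem gives
$$
\int_{\R^N}\nu(D_t(y))^\kappa\,dy\le(Ct)^{\kappa-1}\int_{\R^N}\nu(D_t(y))\,dy\le Ct^{\kappa-1+N}.
$$
Since $P(y)\le C\int_0^{12}t^{1-N}\nu(D_t(y))\,dt$, Minkowski's inequality and \eqref{qs} yield
\begin{equation}\label{P2}
\|P\|_{L^{\kappa}(D_3)}\le C\int_0^{12}t^{2-N+(N-1)/\kappa}\,dt\le C .
\end{equation}
Next, let $\vp(y)>0$, $\sigma=|y|$ and $\ell=\ell(\sigma)$. By \eqref{poisson} we have $\vp\le CI(\sigma+\ell)\le CI(\sigma)$ in $D_\ell(y)$. Splitting the integral which defines $P(y)$ at distance $\ell$ from $y$, we find
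$$
P(y)\le C\ell^{2-N}+C\ell^2I(\sigma)\le CI(\sigma)\le CW(y).
$$
So there is $c_0\in(0,1)$ such that
\begin{equation}\label{P3}
c_0P\le W\quad\text{on }\{\vp>0\}.
\end{equation}

{\sl Step 3: comparison.} By \eqref{P2} and H\"older's inequality, $\int_{D_3}VP^q\le C\M_sV(0)$. Set
$$
\Psi=c_0P-G_{D_3}\big(V(c_0P)^q\big).
$$
Then $\Delta(\Psi-W)\ge-c_0\vp+V\big((c_0P)^q-W^q\big)$. On $\{\Psi>W\}$ we have $c_0P>W$, hence $\vp=0$ by \eqref{P3}, and the right-hand side is nonnegative. By Kato's inequality $(\Psi-W)^+$ is subharmonic in $D_3$. It is bounded by $P$, which is continuous and vanishes on $\partial D_3$. Thus $\Psi\le W$ a.e. Averaging on small balls and using \eqref{P1}, we obtain
$$
W(0)\ge c_0P(0)-C\int_{D_{1/2}}\frac{V}{|y|^{N-2}}-C\int_{D_3}VP^q\ge c_1-C_1\M_sV(0),
$$
which is \eqref{claim}.
\end{proof}

For the exponential nonlinearity in $\R^3$ the barrier can carry a mass of at most $4\pi$ per unit length. To reach the Lipschitz exponent we must use all of it at every scale, up to summable errors.

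\begin{theorem}\label{three}
There is an absolute constant $C_0$ with the following property. Let $N=3$, and let $z\in C(\overline{D_2})$ satisfy $z\ge0$ and $0\le\Delta z\le e^z$ in $D_2$. If $0<r\le1/8$, then
$$
\max_{\overline{D_r}}z\ge\log\frac1r\qquad\Longrightarrow\qquad z(0)\ge\log\frac1r-C_0 .
$$
\end{theorem}

\begin{proof}
{\sl Step 1: choice of the spheres.} The function $T(\sigma)=\max_{\overline{D_\sigma}}z=\max_{\partial D_\sigma}z$ is continuous and nondecreasing. For $\sigma\in[4r,1]$ put
$$
\ell(\sigma)=\sqrt{\sigma e^{-T(\sigma)}}\le\sqrt{\sigma r}\le\sigma/2,
$$
and let $\G$ be the set of those $\sigma\in[4r,1]$ for which
$$
T(\sigma+\ell(\sigma))\le T(\sigma-\ell(\sigma))+1 .
$$
The intervals $J_j=\{\sigma:j\le T(\sigma)-\log(1/r)<j+1\}$, $j\ge0$, cover $[4r,1]$. Let $4r\leq\tau\le1$. A point of $J_j\cap[4r,\tau]$ which is not in $\G$ lies within $\sqrt{r\tau}\,e^{-j/2}$ of an endpoint of $J_j$. Hence $|[4r,\tau]\setminus\G|\le C\sqrt{r\tau}$, and a dyadic summation gives
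\begin{equation}\label{bad}
\int_{[4r,1]\setminus\G}\frac{d\sigma}{\sigma}\le C .
\end{equation}

For $\sigma\in\G$ let $A_\sigma=\{y\in\partial D_\sigma:z(y)\ge T(\sigma)-2\}$, and let $|A_\sigma|$ be its area. There is $y_0$ with $|y_0|=\sigma-\ell(\sigma)$ and $z(y_0)\ge T(\sigma)-1$. Since $T(\sigma)-z$ is nonnegative and superharmonic in $D_\sigma$, the harmonic measure of $A_\sigma$ at $y_0$ is at least $1/2$. The Poisson kernel at $y_0$ is at most $C\ell(\sigma)^{-2}$, so $|A_\sigma|\ge c\,\ell(\sigma)^2$. For every subset $A$ of a sphere we have $\int_A|x-y|^{-1}dS(y)\le C|A|^{1/2}$. Consequently
\begin{equation}\label{layer}
\fint_{A_\sigma}\frac{dS(y)}{|x-y|}\le\min\Big\{\frac{C}{\ell(\sigma)},\frac{1}{\big||x|-\sigma\big|}\Big\}\qquad\text{for all }x\in\R^3 .
\end{equation}

{\sl Step 2: the potential.} Let $\vp=(1-\sqrt\sigma)/|A_\sigma|$ on $A_\sigma$ for $\sigma\in\G$, and $\vp=0$ elsewhere. This is a bounded measurable function. Set $\nu=\vp\,dy$ and
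$$
P(x)=\int\frac{d\nu(y)}{|x-y|}=\int_\G(1-\sqrt\sigma)\fint_{A_\sigma}\frac{dS(y)}{|x-y|}\,d\sigma .
$$
By \eqref{bad},
\begin{equation}\label{Q1}
P(0)=\int_\G\frac{1-\sqrt\sigma}{\sigma}\,d\sigma\ge\log\frac1r-C .
\end{equation}
Let $x\in A_\sigma$ with $\sigma\in\G$, and write $\ell=\ell(\sigma)$. If $\tau\in\G$ and $|\tau-\sigma|\le\ell$, then $\tau\ge\sigma/2$ and $T(\tau)\le T(\sigma)+1$, so that $\ell(\tau)\ge c\,\ell$. By \eqref{layer},
$$
P(x)\le C+\int_0^{\sigma-\ell}\frac{d\tau}{\sigma-\tau}+\int_{\sigma+\ell}^{\sigma+1}\frac{d\tau}{\tau-\sigma}=C+\log\frac{\sigma}{\ell^2}=C+T(\sigma).
$$
Moreover $P\le1$ on $\partial D_2$. So there is an absolute constant $C_2>0$ such that
\begin{equation}\label{Q2}
P\le z+C_2\qquad\text{on }\{\vp>0\}\cup\partial D_2 .
\end{equation}

{\sl Step 3: exponential integrability.} We claim that
\begin{equation}\label{Q3}
\int_{D_2}\frac{e^{P(x)}}{|x|}\,dx\le C .
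\end{equation}
Fix $0<\tau\le1$, and let $x$ belong to the shell $S=\{\tau\le|x|<2\tau\}$. The points $y$ with $|y|>4\tau$ contribute at most $\log(1/\tau)$ to $P(x)$, by \eqref{layer}. Those with $|y|\le4\tau$ and $|x-y|\ge\tau/2$ contribute at most $8$. For $t\le\tau/2$ we have
$$
\nu(D_t(x))\le2\vartheta t,\quad\text{where }\vartheta=1-\sqrt{\tau/2},\qquad\text{and}\qquad\int_S\nu(D_t(x))\,dx\le C\tau t^3 .
$$
In particular
$$
P(x)\le\log\frac1\tau+C+Q(x),\qquad Q(x)=\int_0^{\tau/2}\frac{\nu(D_t(x))}{t^2}\,dt .
$$
Given $\lambda\ge0$, let $t_0=\frac\tau2e^{-\lambda/(2\vartheta)}$. The part of $Q$ coming from $t\ge t_0$ is at most $\lambda$. The part coming from $t<t_0$ has integral over $S$ at most $C\tau t_0^2$. Therefore
$$
|\{x\in S:Q(x)>\lambda+1\}|\le C\tau^3e^{-\lambda/\vartheta},\qquad\text{and so}\qquad\int_Se^Q\le\frac{C\tau^3}{1-\vartheta}\le C\tau^{5/2}.
$$
Thus $\int_Se^P/|x|\le C\sqrt\tau$. Summing over $\tau=2^{-j}$, $j\geq0$, proves \eqref{Q3}.

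{\sl Step 4: comparison.} The function
$$
\Psi(x)=P(x)-C_2-\frac1{4\pi}\int_{D_2}\frac{e^{P(y)}}{|x-y|}\,dy
$$
is continuous, and $\Psi\le z$ on $\{\vp>0\}\cup\partial D_2$ by \eqref{Q2}. In the open set $\{\Psi>z\}\subset D_2$ we thus have $\vp=0$ and $\Delta\Psi=e^P\ge e^z\ge\Delta z$. By the maximum principle this set is empty. Hence $z(0)\ge\Psi(0)$, and we conclude by \eqref{Q1} and \eqref{Q3}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main3}}\label{s5}

One-sided bounds are turned into gradient bounds by a linear estimate.

\begin{lemma}\label{grad}
Let $0\le\Delta W\le F$ and $W\le W(x)+\Lambda$ in $D=D_r(x)$, with $F\in L^1(D)$. If $x$ is a Lebesgue point of $\D W$, then
$$
|\D W(x)|\le C\Big(\frac\Lambda r+r\,\M F(x)\Big).
$$
\end{lemma}

\begin{proof}
By the Riesz decomposition, $W(x)+\Lambda-W=h+G_D(\Delta W)$, where $h\ge0$ is harmonic and $h(x)\le\Lambda$. Thus $|\D h(x)|\le N\Lambda/r$. The averages of $|\D G_D(\Delta W)|$ on small balls centered at $x$ are at most $C\int_D|x-y|^{1-N}F(y)\,dy\le Cr\M F(x)$.
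\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $w=\psi(v)$. We fix a point $x\in\Omega$ which is a Lebesgue point of $v,w,\D v,\D w$ and at which \eqref{up1} holds. We may assume that $\M_sf(x)<\infty$. By \eqref{up1}, it is enough to prove that
\begin{equation}\label{interior}
E(x)\le C\Big(\M_sf(x)+\frac{v(x)}{d(x)^2}\Big).
\end{equation}

In case (a) we have $N=2$, because $m_*<\infty$. Let
$$
r=\min\Big\{\frac{d(x)}2,\ c\sqrt{\frac{v(x)}{\M f(x)}}\Big\}.
$$
If $c$ is small, \eqref{up2} gives $v\ge v(x)/C$ in $D_r(x)$. In this ball $w\le w(x)+C$ and $0\le\Delta w\le Cf/v(x)$. By Lemma \ref{grad}, $|\D w(x)|\le C/r$. Since $E=v|\D w|^2$, \eqref{interior} follows.

In case (b) let $q=B/(B-1)$. Condition \eqref{qs} then reads $s(2B-N+1)>(N-1)(B-1)$, which is true. In case (c) we have $s'(N-3)<N-1$, because $s>(N-1)/2$, and we fix any $q>1$ for which \eqref{qs} holds. In both cases the function $W=1+w/w(x)$ is locally bounded and satisfies
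$$
0\le\Delta W\le VW^q,\qquad V=C\,g(v(x))\,f,\qquad W(x)=2 .
$$
This follows from \eqref{eqw} and \eqref{betag}; in case (c) we also use that $\log(ew)\le(1+\log W)\log(ew(x))$. Let
$$
r=\min\big\{d(x)/5,\ c\,(\M_sV(x))^{-1/2}\big\}
$$
with $c$ small. Theorem \ref{harnack}, applied to $W(x+r\,\cdot)$, gives $W\le C$ in $D_{r/2}(x)$. If $N=2$ we apply it in $\R^3$, where \eqref{qs} always holds, to functions independent of the third variable. By Lemma \ref{grad}, $|\D W(x)|\le C/r$. On the other hand, $|\D W(x)|\simeq g(v(x))|\D v(x)|$ by \eqref{betag}. Hence, at the point $x$,
$$
g(v)^2|\D v|^2\le C\big(g(v)\M_sf+d^{-2}\big).
$$
Since $1/g(v)\le Cv$, this proves \eqref{interior}, and with it \eqref{point}.

If $m>\max\{1,m_*\}$, we choose $s$ strictly between these two numbers. The maximal theorem gives $\|E\|_{L^m}\le C\|f\|_{L^m}$. By Lemma \ref{chain}, the compactly supported function $v$ satisfies $\Delta v=E-f$ in $\R^N$. The Calder\'on--Zygmund inequality in $\R^N$ completes the proof.
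\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{eqw}, $v\in C^1(\Omega)$. Fix $x\in\Omega$ and write $d=d(x)$. By \eqref{up1}, for a suitable $C\geq1$ the function
$$
\tilde v(y)=\frac{v(x+dy/4)}{C\,d^2\|f\|_{L^\infty(\Omega)}}
$$
satisfies $0<\tilde v\le1$ in $\overline{D_2}$ and solves the equation with a datum between $0$ and $1$. We must show that $|\D\tilde v(0)|\le C$.

Theorem \ref{three} applies to $z=-\log\tilde v$. Let $r=c\,\tilde v(0)$, where $c=\min\{1/8,e^{-C_0}/2\}$. If $\tilde v\le r$ at some point of $\overline{D_r}$, then $\tilde v(0)\le e^{C_0}r\le\tilde v(0)/2$, which is absurd. Hence $z\le z(0)+\log(1/c)$ and $0\le\Delta z\le1/r$ in $D_r$. Lemma \ref{grad} gives $|\D z(0)|\le C/r$, that is, $|\D\tilde v(0)|\le C$.
\end{proof}

\section{Thin tubes and Proof of Theorem \ref{main2}}\label{s6}

In this section and in the examples of the next one $N\ge3$. We set $k=N-1$ and write $x=(y,x_N)\in\R^k\times\R$. After a translation and a dilation we may assume that $[-2,2]^N\subset\Omega$.

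We need a background solution. Let $\phi=G_\Omega1$ and $v_0=c\,\phi^j$. Then $v_0$ satisfies the equation with datum
$$
f_0=cj\,\phi^{j-1}+cj\,\big(j\,v_0\,g(v_0)-j+1\big)\,\phi^{j-2}|\D\phi|^2 .
$$
Since $\rho<2$, $|\D\phi|\le C/d$ and $\phi$ is bounded by a power of $d$, the function $f_0$ is bounded if $j$ is large. We then take $c$ so small that $v_0\le1$, $v_0\,g(v_0)\ge1$ and, in case (c), $v_0<L$. Thus $f_0>0$, and $v_0$ is a solution by Lemma \ref{chain}. We put $w_0=\psi(v_0)\ge0$.

The function $H$ below is modelled on the classical entire functions which are bounded outside a half-strip. What matters is that the constant $C$ does not depend on $A$.

\begin{lemma}\label{tube}
Let $K$ be a line parallel to $e_N$, and let $p_1>2$. For all $\delta,A>0$ there is a smooth function $H\ge0$ on $\overline\Omega$ such that $H=0$ outside $K_{2\delta}$, $\Delta H\ge A$ in $K_{\delta/2}$, and
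$$
0\le\Delta H\le C\delta^{-2}(1+H)\log^{p_1}(e+H),\qquad C=C(N,p_1).
$$
\end{lemma}

\begin{proof}
By translation and scaling it is enough to treat $K=\{y=0\}$ and $\delta=1$, on an arbitrary bounded set. Let
$$
\zeta=1-|y|^2,\qquad \eta=\eps e^{-x_N},\qquad S=\sqrt{\zeta^2+\eta^2},\qquad Y=S-\zeta,\qquad\Lambda=-\log Y,
$$
with $\eps>0$ so small that $\eta\le1$ on that set. Since $\eta^2=Y(S+\zeta)$,
$$
\D\Lambda=\frac{\D\zeta+(S+\zeta)e_N}{S},\qquad|\D\Lambda|^2=\frac{4(1-\zeta)+(S+\zeta)^2}{S^2}\ge\frac1{S^2}.
$$
For $|y|\le2$ we also have $S\le4$ and $|\D S|\le C$, hence $|\D\Lambda|^2+|\Delta\Lambda|\le C/S^2$, with $C=C(N)$. Let $U=e^{b\Lambda}=Y^{-b}$, so that $\Delta U=bU(\Delta\Lambda+b|\D\Lambda|^2)$. If $b$ is large, then $2+2/b\le p_1$ and, for $|y|\le2$,
$$
\frac{U}{S^2}\le\Delta U\le\frac{CU}{S^2},\qquad|\D U|^2\le\frac{CU^2}{S^2},\qquad\frac1{S^2}\le\frac4{Y^2}=4U^{2/b}.
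$$
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $[0,1]$ and $\Theta''(t)=e^t$ for $t\ge2$, and set $H=\Theta(U)$. For $|y|\ge2$ we have $Y\ge6$, so $H=0$. On $\{U\ge1\}$,
$$
0\le\Delta H=\Theta'(U)\Delta U+\Theta''(U)|\D U|^2\le Ce^UU^{2+2/b}\le C(1+H)\log^{p_1}(e+H).
$$
Finally, for $|y|\le1/2$ we have $Y\le\eta^2$. So $U$ and $\Delta H$ tend to infinity there, uniformly, as $\eps\to0$.
\end{proof}

We take $p_1=3$ in cases (a) and (b), and $p_1=(2+p)/2$ in case (c). For $\lambda\ge2$ we set
$$
\kappa(\lambda)=e^{-\lambda},\qquad\kappa(\lambda)=\lambda^{1-q},\qquad\kappa(\lambda)=(\log\lambda)^{p_1-p}
$$
in cases (a), (b), (c) respectively.

\begin{lemma}\label{glue}
Let $K^1,\dots,K^n$ be lines parallel to $e_N$. Let $W_i$ be harmonic in $\R^N\setminus K^i$, nonnegative in $\Omega$, and tend to $+\infty$ on $K^i$. Suppose that $W_i\ge\lambda\ge2$ in $K^i_{2\delta}$ for every $i$. Then there is a solution $v\le v_0$ of \eqref{pb}, with smooth positive datum $f$, such that
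$$
\psi(v)=w_0+\sum_iW_i\quad\text{outside }\bigcup_iK^i_{2\delta},\qquad f\le f_0+C\delta^{-2}\kappa(\lambda)\sum_i\chi_{K^i_{2\delta}} .
$$
The constant $C$ does not depend on $n$, $\delta$, $\lambda$ or the $W_i$.
\end{lemma}

\begin{proof}
We truncate $W_i$ smoothly at a high level. This gives a smooth function $\widetilde W_i$ which equals $W_i$ in $\Omega\setminus K^i_{\delta/2}$ and is at least $\lambda$ in $K^i_{2\delta}$. Let $H_i$ be given by Lemma \ref{tube} with $A=\sup_\Omega|\Delta\widetilde W_i|$. Put $\mu=1$ in case (a) and $\mu=\lambda$ otherwise, and define
$$
w=w_0+\sum_i(\widetilde W_i+\mu H_i),\qquad v=\psi^{-1}(w),\qquad f=\frac{\Delta w}{\beta(w)} .
$$
By the choice of $A$ we have $0\le\Delta(\widetilde W_i+\mu H_i)\le2\mu\Delta H_i$. Since $w\geq w_0$ and $\beta$ is increasing,
$$
0<f\le f_0+2\mu\sum_i\frac{\Delta H_i}{\beta(w)} .
$$
In $K^i_{2\delta}$ we have $w\ge\lambda+H_i$ in case (a), and $w\ge\lambda(1+H_i)$ in the other two cases. The bound for $f$ now follows from Lemma \ref{tube} and the form of $\beta$. Since $0<v\le v_0$, Lemma \ref{chain} shows that $v$ is a solution.
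\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $m_*\le1$ if $N=2$, and also if $N=3$ in cases (b) and (c). So either $N\ge4$, or $N=3$ and $B=\rho=1$. In case (b) we set $a=(k-2)/(B-1)$, and we note that
$$
k+(a-2)m=\frac{k(B-1)-m(2B-k)}{B-1}
$$
is positive for $m<m_*$ and zero for $m=m_*$. Since $\Delta v=E-f$, it suffices to make $E$ large in $L^m((-2,2)^N)$ while $f$ stays bounded in $L^m(\Omega)$.

{\sl First case: $N\ge4$, and either $m<m_*$ or $\rho>1$.} Let $j$ be a large integer and $n=j^k$, and let $y_1,\dots,y_n$ be the points of the grid $\{1/j,2/j,\dots,1\}^k$. We apply Lemma \ref{glue} with
$$
K^i=\{y=y_i\},\qquad W_i=\frac1n|y-y_i|^{2-k},\qquad\lambda=\frac{(2\delta)^{2-k}}{n}.
$$
Then
$$
\|f\|_{L^m(\Omega)}\le\|f_0\|_{L^m(\Omega)}+Cn\,\delta^{k/m-2}\kappa(\lambda).
$$
For fixed $n$ the last term tends to zero with $\delta$. This is obvious in case (a). In case (b) it holds because $\kappa(\lambda)=C(n)\delta^a$, and in case (c) because $k/m\ge2$ and $\kappa(\lambda)\to0$. Set $r_n=n^{-1/(k-2)}$, and fix $\delta<r_n/2$ such that this term is at most $1$.

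Since $jr_n\to0$, the sets $Z_i=\{r_n<|y-y_i|<2r_n,\ |x_N|<1\}$ are disjoint and avoid all the tubes. In $Z_i$ we have $W_i\le1$ and $|\D W_i|\ge c/r_n$, while
$$
\sum_{l\ne i}\big(W_l+|\D W_l|\big)\le\frac Cn\sum_{l\ne i}|y_l-y_i|^{1-k}\le C .
$$
Hence $w=\psi(v)$ is bounded in $Z_i$ and $E\ge c|\D w|^2\ge c\,r_n^{-2}$ there, for $j$ large. It follows that
$$
\int_{(-2,2)^N}E^m\ge c\,n\,r_n^{k-2m}=c\,r_n^{2-2m}\longrightarrow\infty .
$$

{\sl Second case: $N\ge4$, $\rho=1$ and $m=m_*$; or $N=3$ and $B=\rho=1$.} We use the single line $K=\{y=0\}$. If $N\ge4$ we are in case (b), and we take $W_1=|y|^{2-k}$. If $N=3$ we set $a=2-2/m$ and take $W_1=a\log(R/|y|)$, where $\Omega\subset D_R$. In both situations $k+(a-2)m=0$, and $\kappa(\lambda)\le C\delta^a$ for $\lambda=\inf_{K_{2\delta}}W_1$. Therefore $\|f\|_{L^m(\Omega)}$ stays bounded as $\delta\to0$. On the other hand, there is $r_0>0$ such that $v\simeq|y|^a$ and $|\D v|\simeq|y|^{a-1}$ for $2\delta<|y|<r_0$ and $|x_N|<1$. Hence
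$$
\int_{(-2,2)^N}E^m\ge c\int_{2\delta}^{r_0}t^{(a-2)m+k-1}\,dt=c\log\frac{r_0}{2\delta}\longrightarrow\infty .\qedhere
$$
\end{proof}

\begin{remark}
For equation \eqref{border} with $N\ge4$ we have $\delta^{-2}\kappa(\lambda)\to0$, so the data can be taken uniformly bounded. Thus not even the norm of $f$ in $L^\infty(\Omega)$ controls the singular term in any $L^m(\Omega)$ with $m>1$.
\end{remark}

\section{Proof of Theorem \ref{main4}}\label{s7}

Let $\gamma>1$, and let $f\ge0$ be bounded and nontrivial. By \cite{BO} (see also \cite[Section 3]{D}), problem \eqref{semi} has a bounded solution $u_\gamma=u_\gamma[f]$ which is locally bounded away from zero and satisfies $u_\gamma^{(\gamma+1)/2}\in\w$. Hence $v_\gamma=v_\gamma[f]$ belongs to $\w\cap C^1(\Omega)$ and
\begin{equation}\label{eqgamma}
-\Delta v_\gamma+\frac{\gamma}{\gamma+1}\frac{|\D v_\gamma|^2}{v_\gamma}=f .
\end{equation}
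In particular $v_\gamma\le G_\Omega f$, so $v_\gamma$ is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. We put $u_\gamma[0]=0$. In this section $v_0$ is the background solution of Section \ref{s6} for $B=\rho=1$; its construction also works for $N=2$. We normalize it so that $v_0\le1$ and $f_0\le1/2$.

\begin{lemma}\label{limit}
The functions $v_\gamma[f]$ are nonincreasing in $\gamma$. Their limit $v_\infty[f]$ has the following properties.
\begin{itemize}
\item[i)] Let $\underline v\in C(\overline\Omega)$ be nonnegative and zero on $\partial\Omega$. If $\underline v$ is $C^1$ and $-\Delta\underline v+|\D\underline v|^2/\underline v\le f$ in $\{\underline v>0\}$, then $\underline v\le v_\infty[f]$.
\item[ii)] If bounded data $f_n$ decrease to $f$, then $v_\infty[f_n]$ decreases to $v_\infty[f]$.
\item[iii)] If $\inf_\Omega f>0$, then $v_\infty[f]$ is a solution of \eqref{border}.
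\item[iv)] If $f=0$ in an unbounded connected open set $\mathcal O\subset\R^N$, then $v_\infty[f]=0$ in $\mathcal O$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\underline u,\overline u\in C(\overline\Omega)$, with $\underline u=0$ on $\partial\Omega$ and $\overline u>0$ in $\Omega$. Suppose that $\underline u$ is a subsolution of \eqref{semi} where it is positive, and that $\overline u$ is a supersolution. Then $\underline u-\overline u$ is subharmonic where it is positive, and so $\underline u\le\overline u$. Since the coefficient in \eqref{eqgamma} increases to $1$, this comparison principle proves the monotonicity in $\gamma$ and i). It also gives monotonicity in $f$, and
$$
u_\gamma[f]\le u_\gamma[f_n]\le u_\gamma[f]+u_\gamma[f_n-f].
$$
The last term tends to zero, because $v_\gamma[f_n-f]\le G_\Omega(f_n-f)$. Exchanging the infima in $n$ and $\gamma$, we obtain ii).

Statement iii) is essentially contained in \cite{D}; here is a short proof. By i), $v_\gamma\ge cv_0$ for all $\gamma$. The functions $(\gamma+1)(1-v_\gamma^{1/(\gamma+1)})$ are thus locally uniformly bounded, and their Laplacians are $fv_\gamma^{-\gamma/(\gamma+1)}$. They converge to $z=-\log v_\infty$, so $\Delta z=fe^z$. Hence $v_\infty\in C^1(\Omega)$, and Lemma \ref{chain} applies.

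To prove iv), let $\mathcal O'$ be a component of $\mathcal O\cap\Omega$. Its boundary contains a point $\xi\in\partial\Omega\cap\mathcal O$. We have $u_\gamma\le b_\gamma$, where $b_\gamma=(C(\gamma+1))^{1/(\gamma+1)}\to1$. Moreover $u_\gamma$ is harmonic in $\mathcal O'$ and subharmonic in $\mathcal O$. By \eqref{cdc}, there is a point of $\mathcal O'$ near $\xi$ at which $u_\gamma\le1/2$ for all $\gamma$. Harnack's inequality for $b_\gamma-u_\gamma$ then gives $\limsup_\gamma u_\gamma<1$ at every point of $\mathcal O'$. So $v_\gamma\to0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
{\sl Regularity.} By Lemma \ref{limit}, the functions $v_\infty[f+1/n]$ are solutions of \eqref{border} and decrease to $v_\infty[f]$. If $N=2$, Theorem \ref{main1} shows that they are bounded in $W^{2,m}(\R^2)$ for all $m<\infty$, and that their square roots are uniformly Lipschitz. If $N=3$, they are uniformly Lipschitz by Theorem \ref{main3}. These bounds pass to the limit. In both cases $v_\gamma\to v_\infty$ uniformly, by Dini's theorem.

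{\sl A common construction.} Let $N\geq3$. Suppose we are given lines or closed half-lines $K^1,K^2,\dots$, each at positive distance from a closed half-space $\Pi$. Suppose also that we have functions $W^{(n)}\ge0$, harmonic in $\Omega\setminus\bigcup_{j\le n}K^j$, such that for each $j$
\begin{equation}\label{small}
\lim_{\delta\to0}\ \delta^{-2}\sup_{n\ge j}\ \sup_{\Omega\cap K^j_{2\delta}}e^{-W^{(n)}}=0 .
\end{equation}
Let $\Theta:(1,\infty)\to[0,\infty)$ be smooth, equal to $-2\log(t-1)$ near $1$ and to $0$ on $[4,\infty)$. Given $\delta_j>0$, put
$$
H_j=\Theta\big(\dist(x,K^j)^2/\delta_j^2\big).
$$
The squared distance from a convex set is of class $C^{1,1}$, so $\Delta H_j\le C\delta_j^{-2}e^{H_j}\chi_{K^j_{2\delta_j}}$ outside $\overline{K^j_{\delta_j}}$. Define
$$
\underline v_n=v_0\exp\Big(-W^{(n)}-\sum_{j\le n}H_j\Big)\quad\text{in }\ \omega_n=\Omega\setminus\bigcup_{j\le n}\overline{K^j_{\delta_j}},
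$$
and $\underline v_n=0$ elsewhere. This function is continuous in $\overline\Omega$, and in $\omega_n$
$$
-\Delta\underline v_n+\frac{|\D\underline v_n|^2}{\underline v_n}=-\underline v_n\,\Delta\log\underline v_n\le f_0+C\sum_{j\le n}\delta_j^{-2}\sup_{\Omega\cap K^j_{2\delta_j}}e^{-W^{(n)}} .
$$
By \eqref{small}, we can choose the $\delta_j$, independently of $n$, so that the right-hand side is at most $1$ and $K^j_{2\delta_j}$ does not meet $\Pi$. Then $v_\infty[\chi_{\omega_n}]\ge\underline v_n$ by Lemma \ref{limit}. Let $\omega$ be the interior of $\bigcap_n\omega_n$; in the two examples below, these two sets differ by a null set. By parts ii) and iv) of the same lemma, $v_\infty=v_\infty[\chi_\omega]$ satisfies
\begin{equation}\label{final}
v_\infty=0\ \text{ in every }K^j_{\delta_j},\qquad v_\infty\ge v_0\,\inf_ne^{-W^{(n)}}\ \text{ in }\Omega\cap\Pi .
\end{equation}

{\sl The example for $N\ge4$.} Take $K^j=\{y=2^{-j}e_1\}$, $\Pi=\{x_1\le0\}$ and
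$$
W^{(n)}=\sum_{j\le n}2^{-jk}|y-2^{-j}e_1|^{2-k}.
$$
Since $k\ge3$, \eqref{small} holds, and $W^{(n)}\le1$ in $\Pi$. By \eqref{final}, every neighborhood of the origin contains an open set where $v_\infty=0$ and an open set where $v_\infty\ge v_0/e$. This proves iii). In particular, the continuous functions $v_\gamma$ do not converge uniformly.

{\sl The example for $N=3$.} Let $K=\{te_3:t\ge0\}$ and $V(x)=(|x|-x_3)/R$, with $R$ large. Set $p_j=2^{-j}e_3$, $K^j=p_j+K$, $V_j(x)=V(x-p_j)$ and $\Pi=\{x_3\le0\}$. Since $V$ is nonincreasing in $x_3$, we have $V\le V_n\le V_j\le1$ in $\Omega$ for $n\ge j$. The function $\log V$ is harmonic outside $K$. We take
$$
W^{(n)}=\log\frac1{V_n}+\sum_{j\le n}4^{-j}\Big(\log\frac1{V_j}+\frac1{|x-p_j|}\Big).
$$
Note that $V(x)\le C\dist(x,K)^2/|x|$. So, for $n\ge j$, $\eps=4^{-j}$ and $x\in\Omega\cap K^j_{2\delta}$,
$$
e^{-W^{(n)}(x)}\le V_j(x)^{1+\eps}\,e^{-\eps/|x-p_j|}\le C(j)\,\delta^{2+2\eps},
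$$
which gives \eqref{small}. In $\Pi$ we have $RV_j\ge|x-p_j|\ge2^{-j}$, hence $W^{(n)}\le\log(1/V)+C$. By \eqref{final},
$$
v_\infty(x)\ge c\,|x|\qquad\text{for }x\in\Pi\text{ near the origin}.
$$
On the other hand $v_\infty(p_j)=0$ for all $j$, so $v_\infty(0)=0$ by continuity. Thus $v_\infty$ has a minimum at the origin and grows linearly from it in $\Pi$. It is therefore not differentiable there.
\end{proof}

\section{Open problems}\label{s8}

We have not determined the second order regularity for \eqref{border} in dimension three. By Theorem \ref{main2} some summability is always lost. By Theorem \ref{main4}, bounded data do not give a bound in $W^{2,m}$ for any $m>3$. The singular term of the cone $|x|-x_3$ equals $2/|x|$, which suggests the following statement.

\begin{conj}
Let $N=3$ and $1<m<3$. Every solution of \eqref{border} satisfies $\|D^2v\|_{L^m(\Omega)}\le C\|f\|_{L^\infty(\Omega)}$.
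\end{conj}

Our proofs rely on the change of unknown \eqref{eqw}. It is not available when $B$ is replaced by a measurable function $B(x)$ with $1<B_1\le B(x)\le B_2$. We do not know whether Theorem \ref{main1} remains true in that case, with the exponent $m_*$ which corresponds to $B_1$.

\begin{thebibliography}{99}

\bibitem{A} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, J. London Math. Soc. 34 (1986), 274--290.

\bibitem{ACLMOP} D. Arcoya, J. Carmona, T. Leonori, P.J. Mart\'inez-Aparicio, L. Orsina, F. Petitta, Existence and nonexistence of solutions for singular quadratic quasilinear equations, J. Differential Equations 246 (2009), 4006--4042.

\bibitem{AS} D. Arcoya, S. Segura de Le\'on, Uniqueness of solutions for some elliptic equations with a quadratic gradient term, ESAIM Control Optim. Calc. Var. 16 (2010), 327--336.

\bibitem{BaM} C. Bandle, M. Marcus, ``Large'' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour, J. Anal. Math. 58 (1992), 9--24.

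\bibitem{BP} P. Baras, M. Pierre, Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires, Ann. Inst. Fourier 34 (1984), 185--206.

\bibitem{BLOP} D. Bartolucci, F. Leoni, L. Orsina, A.C. Ponce, Semilinear equations with exponential nonlinearity and measure data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 799--815.

\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{B} L. Boccardo, Dirichlet problems with singular and gradient quadratic lower order terms, ESAIM Control Optim. Calc. Var. 14 (2008), 411--426.

\bibitem{BO} L. Boccardo, L. Orsina, Semilinear elliptic equations with singular nonlinearities, Calc. Var. Partial Differential Equations 37 (2010), 363--380.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

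\bibitem{CG} M. Cirant, A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations, Arch. Ration. Mech. Anal. 240 (2021), 1521--1534.

\bibitem{CV} M. Cirant, G. Verzini, Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms, arXiv:2203.06092.

\bibitem{CRT} M.G. Crandall, P.H. Rabinowitz, L. Tartar, On a Dirichlet problem with a singular nonlinearity, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{Do} Y. Domar, On the existence of a largest subharmonic minorant of a given function, Ark. Mat. 3 (1957), 429--440.

\bibitem{D} R. Durastanti, Asymptotic behavior and existence of solutions for singular elliptic equations, arXiv:1903.01404.

\bibitem{GM} J.B. Garnett, D.E. Marshall, Harmonic Measure, Cambridge University Press, 2005.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford University Press, 1993.

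\bibitem{JK} D. Jerison, C.E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{KC} A. Ka{\l}amajska, T. Choczewski, On one variant of strongly nonlinear Gagliardo--Nirenberg inequality involving Laplace operator with application to nonlinear elliptic problems, arXiv:1811.02312.

\bibitem{K} F. Kong, Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems, arXiv:2608.25066.

\bibitem{LM} A.C. Lazer, P.J. McKenna, On a singular nonlinear elliptic boundary-value problem, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{MA} P.J. Mart\'inez-Aparicio, Singular Dirichlet problems with quadratic gradient, Boll. Unione Mat. Ital. (9) 2 (2009), 559--574.

\bibitem{OP} F. Oliva, F. Petitta, Singular elliptic PDEs: an extensive overview, arXiv:2409.00482.

\bibitem{P} A.C. Ponce, Elliptic PDEs, Measures and Capacities, EMS Tracts in Mathematics 23, European Mathematical Society, 2016.

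\end{thebibliography}

\end{document}
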